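\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Optimal decay for the linearized Vlasov-Poisson system]{Optimal decay for the linearized Vlasov-Poisson system on the whole space around spectrally stable equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

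\begin{abstract}
We determine the $L^\infty$ decay of the density for the Vlasov-Poisson system on $\R^d\times\R^d$, $d\geq1$, linearized around smooth homogeneous equilibria which need not be symmetric or analytic. The density is $O(t^{-1/3})$ as soon as there is no growing mode, $O(t^{-1/2})$ under the Penrose condition, and $O(t^{-d/2})$ if in addition the Penrose function has no real zero. Each exponent is optimal in every dimension. We also find how the rate depends on the velocity regularity of the data.
\end{abstract}

\maketitle

\section{Introduction}

A small disturbance $f$ of a homogeneous distribution of electrons $\mu(v)$, in a neutralizing background of ions, obeys at first order the linearized Vlasov-Poisson system
\begin{equation}\label{linVP}
\left\{
\begin{aligned}
&\pa_tf+v\cdot\na_xf+E\cdot\na_v\mu=0,\qquad (x,v)\in\R^d\times\R^d,\\
&E=\na_x\Delta_x^{-1}\rho,\qquad \rho=\int_{\R^d}f\,dv,\qquad f|_{t=0}=f_0.
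\end{aligned}
\right.
\end{equation}
We ask for which $\mu$ the density $\rho(t)$ tends to zero in $L^\infty$, and how fast. Throughout the paper $d\geq1$, and $\mu$ is a smooth function such that, for some $\sigma\in(0,1)$ and all $\alpha$,
\begin{equation}\label{mu}
\mu\geq0,\qquad\int_{\R^d}\mu\,dv=1,\qquad|\pa^\alpha\mu(v)|\leq C_\alpha\jb{v}^{-d-2-\sigma-|\alpha|}.
\end{equation}
This allows all Schwartz profiles, compactly supported or not, and all power laws of finite energy.

On the torus, decay comes from phase mixing under the condition of Penrose \cite{Pen}, and it persists for the non-linear problem \cite{MV}. On the whole space with a screened interaction, the density decays as for free transport, see \cite{HNX} and the references there. For the Coulomb interaction, long waves are hardly damped, as was shown by Glassey and Schaeffer \cite{GS1,GS2}. Han-Kwan, Nguyen and Rousset \cite{HNR} proved that these waves disperse. They consider analytic equilibria whose moments are isotropic up to order $d+7$ and which satisfy two stability assumptions, (H1) and (H2) below. They write $\rho=\rho^R+\rho^S_++\rho^S_-$ with
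\begin{equation}\label{old}
\|\rho^R(t)\|_{L^\infty}\lesssim\frac{\log t}{t^d}\|f_0\|_{X^0},\qquad
\|\rho^S_\pm(t)\|_{L^\infty}\lesssim\frac{\log t}{t^{\frac d2+j-1}}\|f_0\|_{X^j},\quad j=0,1,
\end{equation}
where
\[
\|f_0\|_{X^j}=\sum_{l\leq j}\Big(\|\jb{v}^l\na_v^lf_0\|_{L^1_{x,v}}+\|\jb{v}^l\na_v^lf_0\|_{L^1_xL^\infty_v}\Big).
\]
The other results closest to ours concern radial equilibria in dimension three.
\begin{itemize}
\item Bedrossian, Masmoudi and Mouhot \cite{BMM} obtained the rate $t^{-3/2}$, without logarithm, for the Maxwellian and smooth neutral data.
\item Ionescu, Pausader, Wang and Widmayer \cite{IPWW1} described the Green function and the damping rate for a large analytic class.
\item T. Nguyen \cite{Ngu} treated non-analytic equilibria with connected support. Li, Q.-H. Nguyen and Xue \cite{LNX} proved pointwise estimates for equilibria supported in a ball or in a shell.
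\end{itemize}
For the non-linear problem near the Poisson equilibrium we refer to \cite{IPWW2,IN}.

Stability is read off the Penrose function
\begin{equation}\label{P}
P(c,\theta)=-\int_0^\infty e^{ict}\,t\,\widehat\mu(t\theta)\,dt=\int_\R\frac{m_\theta'(u)}{u-c-i0}\,du,\qquad\Im c\geq0,\quad\theta\in\Sp,
\end{equation}
where $m_\theta(u)=\int_{v\cdot\theta=u}\mu$. The dispersion relation for a wave of wave vector $r\theta$ and phase velocity $c$ is $P(c,\theta)=r^2$. We consider three conditions, each required for all $\theta\in\Sp$.

\smallskip
\noindent{\bf Assumption (H0).} $P(c,\theta)\notin(0,\infty)$ for $\Im c>0$, that is, there is no growing mode.

\noindent{\bf Assumption (H1).} $P(c,\theta)\notin(0,\infty)$ for $\Im c\geq0$.

\noindent{\bf Assumption (H2).} $P(c,\theta)\neq0$ for $c\in\R$.
\smallskip

Besides $X^0$ and $X^1$, we use the H\"older norms
\[
\|f_0\|_{Y^k}=\int_{\R^d}\|\jb{v}^{d+1}f_0(x,\cdot)\|_{C^{0,k}(\R^d)}\,dx,\qquad0<k\leq\tfrac12,
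\]
which control the norm of $X^0$. In short form, the result is as follows.

\begin{thm}\label{thm1}
Let $d\geq1$ and let $\mu$ satisfy \eqref{mu}. For $t\geq2$, the solution of \eqref{linVP} satisfies
\[
\|\rho(t)\|_{L^\infty}\lesssim\|f_0\|_{Y^{1/2}}\times
\begin{cases}
t^{-1/3}&\text{under (H0)},\\
t^{-1/2}&\text{under (H1)},\\
t^{-d/2}&\text{under (H1) and (H2)}.
\end{cases}
\]
In every dimension, each of the three exponents is the best possible under the corresponding assumption. If (H0) fails, there are $f_0\in C_c^\infty$ and $\gamma>0$ such that $e^{-\gamma t}\|\rho(t)\|_{L^\infty}$ is unbounded.
\end{thm}

\begin{rem}
The density thus decays for all smooth localized data if and only if there is no growing mode. Neutral modes, of any degeneracy, do not prevent decay.
\end{rem}

\begin{rem}
Among the hypotheses of \cite{HNR}, analyticity and symmetry are not needed for the rate $t^{-d/2}$, whereas (H2) can be dropped if and only if $d=1$. This answer for (H2) does not change if all the other hypotheses of \cite{HNR} are kept, see Theorem~\ref{thm4}.
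\end{rem}

\begin{rem}
We also find the sharp form of \eqref{old}. The logarithm in the bound for $\rho^R$ can be removed. For $j=0$, the rate $t^{1-d/2}\log t$ improves to $t^{-(d-1)/2}$, and the exact rate for the Maxwellian is $t^{-(d-1)/2}(\log t)^{-1/2}$. For $j=1$, the logarithm is necessary for every equilibrium. It disappears with the stronger velocity weight of $Y^{1/2}$. Half a derivative is then enough, and less is not.
\end{rem}

\begin{rem}
We do not treat equilibria of infinite energy. Also, \eqref{mu} asks the derivatives of $\mu$ to gain decay, which \cite{HNR} does not. The two classes are therefore not nested, although ours contains the examples given there.
\end{rem}

We keep from \cite{HNR} the splitting into a regular part and Langmuir waves $\rho^S_\pm$, and add an \emph{acoustic} part $\rho^A$ which collects the waves of bounded phase velocity. Under (H0) alone, these waves may be undamped and their branches may collide, so we do not try to follow them. Instead we integrate exactly in the wave number $r$, in which the resolvent is rational. What remains is an oscillatory integral whose phase is built from $\sqrt P$. Stability says that $1/\sqrt P$ is a Herglotz function, and this forbids any degeneracy worse than cubic. A related integration in the wave number is used in \cite{LNX} near the survival threshold.

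The Langmuir waves, of frequency $\omega(\xi)$, are excited by the particles with $\xi\cdot v=\omega(\xi)$. This is the wake of a fast charge, familiar in physics \cite{PB}. We estimate it by a stationary phase argument in the wave vector and the emission time together. The wake of a particle of speed $V$ has size $V^{-1}t^{-(d-1)/2}$, and half a derivative in $v$ is what makes the wakes of different particles cancel down to $t^{-d/2}$.

\section{Statement of the theorems with general assumptions on the data}

\noindent{\sc Stability assumptions.} The symbols of \cite{HNR} are given, for $z=-ic$, by $m_{VP}(z,\theta)=P(c,\theta)$ and $1-m_{KE}(z,\theta)=c^2P(c,\theta)$. Hence (H1) and (H2) are exactly the assumptions so named there.

We recall the argument of Penrose \cite{Pen}. If the curve $P(\R,\theta)$, closed by $P(\infty,\theta)=0$, avoids $(0,\infty)$, then its winding number about $r^2$ does not depend on $r>0$ and vanishes for large $r$. So $P(\cdot,\theta)$ omits $(0,\infty)$ on the whole upper half-plane. Since $\Im P=\pi m_\theta'$ on $\R$, both (H1) and (H2) hold when each $m_\theta$ has a single critical point, for $P<0$ there by \eqref{P}. This covers the radial equilibria $F(|v|^2/2)$ with $F'<0$.

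\medskip
\noindent{\sc Upper bounds.} The main result is the following.

\begin{thm}\label{thm2}
Assume \eqref{mu} and (H0). Then $\rho=\rho^R+\rho^S_++\rho^S_-+\rho^A$, and for $t\geq2$ the following estimates hold.
\begin{enumerate}
\item[i)] $\|\rho^R(t)\|_{L^1}+t^d\|\rho^R(t)\|_{L^\infty}\lesssim\|f_0\|_{X^0}$.
\item[ii)] For $0<k\leq\frac12$,
\[
\|\rho^S_\pm(t)\|_{L^\infty}\lesssim\min\Big\{t^{-\frac{d-1}2}\|f_0\|_{X^0},\ t^{-\frac d2}\log t\,\|f_0\|_{X^1},\ t^{-\frac{d-1}2-k}\|f_0\|_{Y^k}\Big\}.
\]
\item[iii)] Let $n=2$ if (H1) holds and $n=3$ otherwise. For $0<k\leq\frac1n$,
\[
\|\rho^A(t)\|_{L^\infty}\lesssim\min\Big\{\|f_0\|_{X^0},\ t^{-\frac1n}\|f_0\|_{X^1},\ t^{-k}\|f_0\|_{Y^k}\Big\}.
\]
\item[iv)] If (H1) and (H2) hold, then $\rho^A$ satisfies i), and can be included in $\rho^R$.
\end{enumerate}
\end{thm}

\noindent{\sc Lower bounds.} For a space of data $Z$, set $\cN_Z(t)=\sup\{\|\rho(t)\|_{L^\infty}:\|f_0\|_Z\leq1\}$.

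\begin{thm}\label{thm3}
Assume \eqref{mu}, (H1) and (H2). The following hold as $t\to\infty$.
\begin{enumerate}
\item[i)] $\|\rho(t)\|_{L^\infty}\asymp t^{-d/2}$ for every Schwartz datum with $\iint f_0\neq0$.
\item[ii)] $\cN_{X^1}(t)\asymp t^{-d/2}\log t$.
\item[iii)] If $\mu$ is a Schwartz function, $\cN_{X^0}(t)=t^{-\frac{d-1}2+o(1)}$ and $\cN_{Y^k}(t)=t^{-\frac{d-1}2-k+o(1)}$ for $0<k\leq\frac12$.
\item[iv)] If $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$, then $\cN_{X^0}(t)\asymp t^{-\frac{d-1}2}(\log t)^{-1/2}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
Let $\gamma>0$ and $f_0=e^{-|x|^2-|v|^2}$. In each of the two cases below, there is a positive equilibrium $\mu$ satisfying \eqref{mu} with the stated properties.
\begin{enumerate}
\item[a)] $d\geq2$, (H1) holds, and $\|\rho(t)\|_{L^\infty}\gtrsim t^{-\frac12-\gamma}$ for all large $t$.
\item[b)] $d\geq1$, (H0) holds, and $\|\rho(t)\|_{L^\infty}\gtrsim t^{-\frac13-\gamma}$ for all large $t$.
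\end{enumerate}
Moreover $\widehat\mu-\widehat\mu_0\in C_c^\infty(\R^d\setminus\{0\})$, where $\mu_0=C\jb{v}^{-4d-20}$ has unit mass. In particular $\mu$ has the same moments as $\mu_0$, and satisfies the analyticity and symmetry assumptions of \cite{HNR}.
\end{thm}

These three results give Theorem~\ref{thm1}, except for its last assertion. That assertion is of classical type and is proved in the appendix, together with two lemmas on oscillatory integrals.

\section{Reduction to kernel estimates}\label{secred}

After a Galilean change of frame, we may assume that $\int v\mu\,dv=0$. We introduce the positive definite form
\[
q(\xi)=\frac32\int_{\R^d}(\xi\cdot v)^2\mu(v)\,dv .
\]
We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$ and $\widetilde u(\tau,\xi)=\int e^{i\tau t}\widehat u(t,\xi)\,dt$, and set $r=|\xi|$, $\theta=\xi/r$, $c=\tau/r$. In any dimension, $\chi$ is a smooth radial function with values in $[0,1]$, equal to $1$ on $B(0,1)$ and compactly supported in $B(0,2)$. We fix $N=100d$. The notation $u=\cO(r^s)$ means that $|\pa_\tau^j\pa_\xi^\alpha u|\lesssim r^{s-|\alpha|}$ for $j+|\alpha|\leq N$. By linearity, we may allow complex data.

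Let $S(t,x)=1_{t>0}\int f_0(x-tv,v)\,dv$. Integration along the free characteristics gives
\begin{equation}\label{volterra}
\widehat\rho(t,\xi)=\widehat S(t,\xi)-\int_0^t(t-s)\widehat\mu((t-s)\xi)\,\widehat\rho(s,\xi)\,ds,\qquad\widehat S(t,\xi)=\widehat f_0(\xi,t\xi),\quad t>0.
\end{equation}
Thus $\widetilde\rho=\widetilde S/D$ for large $\Im\tau$, where
\[
D=1-K,\qquad K(\tau,\xi)=-\int_0^\infty e^{i\tau t}\,t\,\widehat\mu(t\xi)\,dt=r^{-2}P(c,\theta),\qquad K(-\bar\tau,-\xi)=\overline{K(\tau,\xi)}.
\]
Assume (H0). By Lemma~\ref{lemherg} i) below, for bounded $r$, bounded real $c$ and $0<\eps\leq1$,
\begin{equation}\label{resolvent}
\Big|\frac{r^2}{r^2-P(c+i\eps,\theta)}\Big|\lesssim\frac1\eps .
\end{equation}
So these functions of $c$ are locally bounded as distributions of order two, uniformly in $(r,\theta,\eps)$, and converge as $\eps\to0$ \cite[Theorem 3.1.11]{Hor}. For Schwartz data and $\xi\neq0$ we therefore have $\widetilde\rho=\widetilde S/D(\tau+i0,\xi)$ on the real line.

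By Lemma~\ref{lemP} below, there are $A,M\geq1$ such that $|P|\leq M^2/2$, and $|c^2P-1|\leq1/2$ for $|c|\geq A$. Let $\delta\leq1/(16A)$ be a small constant, depending only on $\mu$, and set
\begin{equation}\label{Gamma}
\Gamma(\tau,\xi)=\chi(r/\delta)\chi(c/A)+\big(1-\chi(r/\delta)\big)\chi(r/M)\chi(\delta c/2).
\end{equation}

\begin{thm}\label{thmkernel}
Assume \eqref{mu} and (H0). There are functions $\Omega(\xi)$ and $a(\xi)$, defined for small $\xi\neq0$, such that
\begin{equation}\label{Omega}
\Omega=1+q+\cO(r^{2+\sigma}),\qquad a=\tfrac12+\cO(r^2),\qquad0\leq-\Im\Omega\asymp r^{-2}|m_\theta'(\Re\Omega/r)|,
\end{equation}
and such that the following holds for small $\delta$. Define $G^S_\pm$, $G^A$ and $G^R$ by
\begin{gather*}
\widehat G^S_+(t,\xi)=-i\,1_{t>0}\,a(\xi)\chi(\xi/\delta)e^{-it\Omega(\xi)},\qquad G^S_-=\overline{G^S_+},\qquad\widetilde G^A=\frac{\Gamma}{D(\tau+i0,\xi)},\\
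\frac1{D(\tau+i0,\xi)}=1+\widetilde G^R+\widetilde G^S_++\widetilde G^S_-+\widetilde G^A.
\end{gather*}
Then $G^R\in L^1(\R\times\R^d)$ and, for $t\neq0$,
\begin{equation}\label{GR}
\|G^R(t)\|_{L^1}\lesssim\min(|t|^{-1/2},|t|^{-3}),\qquad\|G^R(t)\|_{L^\infty}\lesssim|t|^{-d-3}.
\end{equation}
Under (H1) and (H2), the same is true of $G^A$.
\end{thm}

For large $t$, \eqref{GR} gains two powers of $t$ over \cite{HNR}. For radial equilibria in dimension three, such a gain is known, as is the damping rate in \eqref{Omega}; see \cite{BMM,IPWW1,Ngu,LNX}. The decomposition of Theorem~\ref{thm2} is
\begin{equation}\label{decomp}
\rho^R=S+G^R*_{t,x}S,\qquad\rho^S_\pm=G^S_\pm*_{t,x}S,\qquad\rho^A=\rho-\rho^R-\rho^S_+-\rho^S_-.
\end{equation}
For Schwartz data, $\widetilde\rho^A=\widetilde G^A\widetilde S$. Note that $G^R$ and $G^A$ need not vanish for $t<0$.

\section{Properties of the symbol $P$}

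\subsection{Estimates of $P$}

\begin{lem}\label{lemP}
Assume \eqref{mu}. Then $P$ is smooth on $\{\Im c\geq0\}\times\Sp$ with bounded derivatives, and holomorphic in $\Im c>0$. For $|c|\geq1$ and all $j,\alpha$,
\[
\big|\pa_c^j\pa_\theta^\alpha\big(P-c^{-2}-2q(\theta)c^{-4}\big)\big|\lesssim|c|^{-4-\sigma-j}.
\]
\end{lem}

\begin{proof}
Split $\mu$ into smooth dyadic pieces $\mu_V$ supported in $\jb{v}\asymp V$. By \eqref{mu}, we have $|\pa^\alpha\widehat\mu_V(\zeta)|\lesssim V^{|\alpha|-2-\sigma}\jb{V\zeta}^{-l}$ for all $l$. Hence $\widehat\mu$ is $C^2$, is smooth away from $0$, decays rapidly with all its derivatives, and satisfies $|\pa^\alpha\widehat\mu|\lesssim|\zeta|^{2+\sigma-|\alpha|}$ for $|\alpha|\geq3$. Taylor's formula gives
\[
t\widehat\mu(t\theta)=\big(t-\tfrac13q(\theta)t^3\big)\chi(t)+e(t,\theta),\qquad|\pa_t^j\pa_\theta^\alpha e|\lesssim t^{3+\sigma-j}\jb{t}^{-l}.
\]
The regularity of $P$ follows. The first term contributes $c^{-2}+2q(\theta)c^{-4}$ to $P$, up to a function which decays rapidly with its derivatives. For the second term, we bound the part $\chi(|c|t)e$ directly and integrate the rest by parts repeatedly. The same argument applies to $t^j\pa_\theta^\alpha e$.
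\end{proof}

\subsection{Consequences of stability}

Assume (H0), and let primes denote derivatives in $c$. By the open mapping theorem, $P$ omits $[0,\infty)$ for $\Im c>0$. We can thus write
\[
P=p^2,\qquad\Im p<0\quad\text{for }\Im c>0,
\]
with $p$ holomorphic. It extends smoothly to the real points where $P\neq0$. In the next lemma, ii) is Kolmogorov's inequality and iii) is a version of the boundary rigidity theorem of Burns and Krantz \cite{BK}.

\begin{lem}\label{lemherg}
Let $I$ be a bounded interval. The following hold uniformly in $\theta$ and $0<\eps\leq1$.
\begin{enumerate}
\item[i)] $|\Im p(c+i\eps)|\gtrsim\eps$ for $c\in I$. Hence \eqref{resolvent} holds, and $P,P',P''$ have no common zero.
\item[ii)] $\int_I|p(c+i\eps)|^{-3/4}\,dc\lesssim1$.
\item[iii)] If $c\in\R$ and $P(c)>0$, then $(1/p)''(c)$ and $(1/p)'''(c)$ are not both zero.
\item[iv)] $\Im P(c)\leq0$ for real $c\geq A$.
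\end{enumerate}
\end{lem}

\begin{proof}
By compactness, $|\Im p(i,\theta)|\gtrsim1$, and Harnack's inequality gives the first claim of i). Then \eqref{resolvent} follows from $|r^2-p^2|\geq r|\Im p|$. Also $|P(c+i\eps)|\gtrsim\eps^2$, which excludes a real zero of order three.

For ii), the positive harmonic function $u=\Re(ip)^{-3/4}$ is at least $\cos(3\pi/8)|p|^{-3/4}$. Moreover $\int\jb{c}^{-2}u(c+i\eps)\,dc\leq\pi u(i+i\eps)\lesssim1$.

For iii), the function $Q=1/p$ has positive imaginary part. By the Herglotz representation,
\[
F(y):=\frac{\Im Q(c+iy)}y=\alpha+\int_\R\frac{d\nu(u)}{(u-c)^2+y^2},\qquad\alpha\geq0,\quad\nu\geq0.
\]
If $\nu$ were zero, $Q$ would be a non-constant real affine function and $P$ would be unbounded. So $\nu\neq0$, whence $F(y)-F(2y)\gtrsim y^2$ as $y\to0$. Since $Q(c)$ is real, $Q''(c)=Q'''(c)=0$ would give $F(y)=\Re Q'(c)+O(y^3)$, a contradiction.

For iv), on $\{|c|\geq A\}$ we have $cp=\pm\sqrt{c^2P}$ with a fixed sign. The sign is $+$, as one sees on the imaginary axis. So $\Re p>0$ for real $c\geq A$, and $\Im P=2\Re p\,\Im p\leq0$.
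\end{proof}

We now show that, at its natural scale, $p$ provides either damping or dispersion. Given $\theta$ and $z=c+i\eps$, with $c\in I$ and $0<\eps\leq1$, set
\begin{equation}\label{scales}
\lambda=|p(z)|,\qquad\ell=\frac{\lambda^2}{\lambda+|P'(z)|},\qquad\varpi(s)=\frac{p(z+\ell s)}\lambda,\qquad\phi_Y(s)=\frac{(s-Y)\varpi(s)}{\jb{Y}}.
\end{equation}
Note that $\lambda^2\lesssim\ell\leq\lambda\lesssim1$. The function $\Pi=\varpi^2$ satisfies
\begin{equation}\label{Pi}
|\Pi(0)|=1,\qquad|\Pi'(0)|=\frac{|P'(z)|}{\lambda+|P'(z)|}\leq1,\qquad\sup_{\Im s\geq0}|\Pi^{(j)}(s)|\lesssim\lambda^{j-2}\quad(j\geq2).
\end{equation}
So there is $s_0>0$, independent of $(z,\theta)$, such that on $[-s_0,s_0]$ we have $\frac34\leq|\varpi|\leq2$, and each derivative of $\varpi$ is uniformly bounded.

\begin{prop}\label{propnondeg}
Let $n=2$ if (H1) holds and $n=3$ otherwise. Uniformly in $z$, $\theta$ and $Y\in\R$,
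\[
|\Im\varpi(0)|+\sum_{j=1}^n|\phi_Y^{(j)}(0)|\gtrsim1.
\]
\end{prop}

\begin{proof}
Suppose that the left side tends to zero along a sequence. We may assume that $(z,\theta)\to(z_*,\theta_*)$ and $(1,-Y)/\jb{Y}\to(\alpha,\beta)\neq0$. By \eqref{Pi}, we may also assume that $\Pi\to\Pi_*$ locally smoothly on the closed half-plane, and that $\varpi\to\varpi_*$ near $0$. Then $\Pi_*(0)=1$, and $(\alpha s+\beta)\varpi_*(s)=\gamma+O(s^{n+1})$ for some constant $\gamma$, which cannot be zero. Therefore
\begin{equation}\label{flat}
(1/\varpi_*)^{(j)}(0)=0,\qquad2\leq j\leq n.
\end{equation}

Assume first that $P(z_*,\theta_*)\neq0$. Then $P(z_*,\theta_*)>0$, because $\Pi_*(0)=1$. So $z_*$ is real, (H1) fails and $n=3$. Now \eqref{flat} contradicts Lemma~\ref{lemherg} iii).

Assume next that $P(z_*,\theta_*)=0$. Then $\lambda\to0$, and $\Pi_*=1+b_1s+b_2s^2$ by \eqref{Pi}. If $b_1=0$, then $P'(z)/\lambda\to0$ and $\ell/\lambda\to1$, so that $2b_2=P''(z_*,\theta_*)\neq0$ by Lemma~\ref{lemherg} i). Hence $\Pi_*$ is not constant, and by Hurwitz's theorem it omits $[0,\infty)$ for $\Im s>0$. On the other hand, \eqref{flat} gives $b_2=\frac34b_1^2$. Thus $b_1\neq0$, and the solutions of $\Pi_*(s)=y$ are given by $b_1s=\frac23(-1\pm\sqrt{3y-2})$. Take $y=0$ if $b_1$ is real, and $y=2$ if it is not. One of the solutions then has $\Im s>0$, a contradiction.
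\end{proof}

\subsection{Zeroes of $D$ near $\tau=1$}

In general $D$ has no holomorphic continuation below the real axis. We replace the residue formula by a division, based on almost analytic extensions as in the proof of the Malgrange preparation theorem (see \cite[Section 7.5]{Hor}).

\begin{prop}\label{proppole}
Assume (H0). For small $r$, there are $\Omega$ and $a$ satisfying \eqref{Omega} such that, for $\frac14<\tau<4$,
\begin{equation}\label{division}
\frac1{D(\tau+i0,\xi)}-\frac{a(\xi)}{\tau-\Omega(\xi)+i0}=1-\frac1{2(\tau+1)}+\cO(r^2).
\end{equation}
\end{prop}

\begin{proof}
Let $B(\tau)=\tau^2/(\tau+1)$. By Lemma~\ref{lemP},
\[
BD=\tau-1-e,\qquad e(\tau,\xi)=\frac{\tau^2K-1}{\tau+1}=\frac{2q(\xi)}{\tau^2(\tau+1)}+\cO(r^{2+\sigma}),
\]
with bounds on derivatives of all orders. For a function $u(\tau,\xi)$ and an integer $l$, set
\[
u^\sharp(x+iy,\xi)=\sum_{j\leq l+1}\pa_\tau^ju(x,\xi)\frac{(iy)^j}{j!},\qquad\text{so that}\qquad\bar\pa u^\sharp=\frac12\pa_\tau^{l+2}u(x,\xi)\frac{(iy)^{l+1}}{(l+1)!}.
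\]
We extend $e$ with $l=2N+2$. For small $r$, the map $1+e^\sharp(\cdot,\xi)$ is a contraction of the disc of centre $1$ and radius $1/4$. Let $\Omega(\xi)$ be its fixed point. Differentiating the equation gives $\Omega=1+\cO(r^2)$, and then $\Omega=1+e(1,\xi)+\cO(r^4)$, which is the expansion in \eqref{Omega}. Taking imaginary parts, we find
\[
\Im\Omega=B(\Re\Omega)\,r^{-2}\Im P(\Re\Omega/r,\theta)+O(r^2|\Im\Omega|).
\]
With Lemma~\ref{lemherg} iv) and $\Im P=\pi m'_\theta$, this gives the last assertion of \eqref{Omega}.

For real $\tau$ and $w=\tau-\Omega$, we have
\begin{equation}\label{div2}
u(\tau)=u^\sharp(\Omega)+w\,u_1(\tau),\qquad u_1=\int_0^1\Big(\pa u^\sharp+\frac{\bar w}w\bar\pa u^\sharp\Big)(\tau-sw)\,ds.
\end{equation}
The function $(\Im w)^{l+1}\bar w/w$ is of class $C^l$. So if $u=\cO(r^2)$ with $2l+2$ derivatives, then $u_1=\cO(r^2)$ with $l$ derivatives. Taking $u=e$, we get $BD=(\tau-\Omega)(1-e_1)$. Next we apply \eqref{div2} to $u=(1-e_1)^{-1}-1$ with $l=N$, and set $a=B(\Omega)(1+u^\sharp(\Omega))$. For $\tau\neq\Omega$ this gives
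\[
\frac1D-\frac a{\tau-\Omega}=\frac{B(\tau)-B(\Omega)}{\tau-\Omega}+\cO(r^2)=\frac{B(\tau)-B(1)}{\tau-1}+\cO(r^2),
\]
which is \eqref{division} when $\Im\Omega<0$. When $\Omega$ is real, it shows that $\Omega$ is a simple zero of $D$ and that $a=1/\pa_\tau D(\Omega)$. The left side is then bounded near $\Omega$ in the closed upper half-plane, and \eqref{division} follows as well.
\end{proof}

\section{Kernel estimates}

\subsection{Regular part: proof of Theorem~\ref{thmkernel}}

Let $\nu=|(\tau,\xi)|$. We claim that
\begin{equation}\label{symbR}
|\pa_\tau^j\pa_\xi^\alpha\widetilde G^R|\lesssim\min(r,1)^2\jb{\nu}^{-1}\nu^{-j}r^{-|\alpha|},\qquad j+|\alpha|\leq N.
\end{equation}
We have $\widetilde G^R=(1-\chi(r/\delta))R^H+\chi(r/\delta)R^L$, where
\[
R^H=\frac{1-\chi(r/M)\chi(\delta c/2)}D-1,\qquad
R^L=\frac{1-\chi(c/A)}D-1-\frac{a(\xi)}{\tau-\Omega(\xi)+i0}+\frac{\overline{a(-\xi)}}{\tau+\overline{\Omega(-\xi)}+i0}.
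\]
Let $r\geq\delta$. Where the numerator in $R^H$ is non-zero, either $r\geq M$ or $|c|\geq2/\delta$, and so $|K|\leq1/2$. Lemma~\ref{lemP} then gives $|\pa_\tau^j\pa_\xi^\alpha R^H|\lesssim\nu^{-2-j}r^{-|\alpha|}$.

Let $r\leq2\delta$. For $\frac12\leq|\tau|\leq2$, the bound \eqref{symbR} for $R^L$ follows from \eqref{division} and the symmetry of $K$. For the other values of $\tau$, by \eqref{Omega}, the last three terms of $R^L$ add up to $-\tau^2/(\tau^2-1)$, with an error satisfying \eqref{symbR}. There remains
\[
-\chi(c/A)\frac{\tau^2}{\tau^2-1}+\big(1-\chi(c/A)\big)\frac{r^2\,c^2(c^2P-1)}{(\tau^2-c^2P)(\tau^2-1)}.
\]
The first term is supported in $|\tau|\leq2Ar$. In the second, $|\tau^2-c^2P|\gtrsim\jb{\tau}^2$, and $c^2(c^2P-1)$ is a symbol of order zero in $c$. This proves \eqref{symbR}. Under (H1) and (H2), we have $|r^2-P|\gtrsim1$ on the support of $\Gamma$, so that $\widetilde G^A=\Gamma r^2/(r^2-P)$ satisfies \eqref{symbR} too.

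We now cut $\widetilde G^R$ into dyadic pieces with $r\asymp\lambda$ and $\nu\asymp\Lambda\gtrsim\lambda$. By \eqref{symbR} and integration by parts, the kernel of such a piece is bounded by a constant times
\[
\min(\lambda,1)^2\min(\Lambda,1)\,\lambda^d\jb{\lambda x}^{-d-1}\jb{\Lambda t}^{-d-4}.
\]
Summing over $\lambda\lesssim\Lambda$, we get
\[
\|G^R(t)\|_{L^1}\lesssim\sum_\Lambda\min(\Lambda^{1/2},\Lambda^3)\jb{\Lambda t}^{-d-4},\qquad\|G^R(t)\|_{L^\infty}\lesssim\sum_\Lambda\Lambda^{d+3}\jb{\Lambda t}^{-d-4}.
\]
So the series converges in $L^1_{t,x}$, and \eqref{GR} holds.\qed

\subsection{Singular part}

Let $\omega=\Re\Omega$. By \eqref{Omega}, $\omega$ is of class $C^2$ on $\{r\leq4\delta\}$. For small $\delta$, the functions $\Omega-1$, $\na\omega$ and $\na^2\omega-\na^2q$ are as small there as we wish. We call $b(\xi)$ \emph{admissible} if $b=\cO(1)$ and $b$ is supported in $\{r\leq2\delta\}$.

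In this subsection $x\in\R^d$ and $t\geq\delta^{-2}$. For an amplitude $b$, which may also depend on $s$, we set
\begin{gather*}
W[b](v)=\int_0^t\!\!\int e^{i\Phi}b\,d\xi\,ds,\qquad\Phi=(x-sv)\cdot\xi-(t-s)\Omega(\xi),\\
U[b,g]=\int W[b](v)g(v)\,dv=\int_0^t\!\!\int e^{ix\cdot\xi-i(t-s)\Omega(\xi)}\,b\,\widehat g(s\xi)\,d\xi\,ds.
\end{gather*}
Note that $\Im\Phi\geq0$. We write $\|g\|_*=\|g\|_{L^1}+\|g\|_{L^2}$.

\begin{prop}\label{propS}
Let $b$ be admissible and $0<k\leq\frac12$. Then
\begin{align}
|U[b,g]|&\lesssim\lambda\,t^{-\frac{d-1}2}\|g\|_*\qquad\text{if }\supp b\subset\{r\leq2\lambda\},\quad t^{-1/2}\leq\lambda\leq\delta,\label{S0}\\
|U[b,g]|&\lesssim t^{-\frac d2}\log t\,\big(\|g\|_*+\|v\cdot\na g\|_*\big),\label{S1}\\
|U[b,g]|&\lesssim t^{-\frac{d-1}2-k}\|\jb{v}^{d+1}g\|_{C^{0,k}}.\label{Sk}
\end{align}
\end{prop}

The proof rests on three lemmas. The first treats the non-resonant contributions.

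\begin{lem}\label{lemNR}
Let $b$ be admissible. Then, for $y\in\R^d$, $T\geq1$ and $0\leq s\leq t$,
\begin{equation}\label{disp}
\Big|\int e^{iy\cdot\xi-iT\Omega}b\,d\xi\Big|\lesssim T^{-\frac d2},\qquad
\Big|\int e^{ix\cdot\xi-i(t-s)\Omega}b\,\widehat g(s\xi)\,d\xi\Big|\lesssim t^{-\frac d2}\|g\|_*.
\end{equation}
Moreover $|U[b,g]|\lesssim t^{-d/2}\|g\|_*$ in each of the following cases:
\begin{enumerate}
\item[i)] $|\xi||v|\leq2$ and $\xi\cdot v\leq\frac12$ on $\supp b\times\supp g$;
\item[ii)] $b$ is supported in $\{r\leq2t^{-1/2}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first integral, the part $b\chi(\sqrt T\xi)$ is bounded by its volume. To the rest we apply Lemma~\ref{lemIBP} in the variable $\eta=\sqrt T\xi$, with $|\eta|\geq1$. The gradient $Z$ of the real part of the phase satisfies $|Z(\eta)-Z(\eta')|\gtrsim|\eta-\eta'|$, so that $\int\jb{Z}^{-d-1}d\eta\lesssim1$. This gives the first bound. The second follows from it if $s\leq t/2$, and from the Cauchy-Schwarz inequality if $s\geq t/2$.

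Recall that a function $\cO(r^j)$ with bounded support, $j\in\{0,1\}$, has Fourier transform $O(\jb{y}^{-d-j})$, as a dyadic decomposition shows. In case i), the amplitude $b/(\Omega-\xi\cdot v)$ is admissible, uniformly in $v$. Integrating in $s$, we obtain
\[
|W[b](v)|=\Big|\int e^{ix\cdot\xi}\,\frac{e^{-it\xi\cdot v}-e^{-it\Omega}}{\Omega-\xi\cdot v}\,b\,d\xi\Big|\lesssim\jb{x-tv}^{-d}+t^{-\frac d2},
\]
and the first term on the right is $O(t^{-d/2})$ in $L^2_v$.

In case ii), write $W[b](v)=\int_0^te^{-i(t-s)}F(s,x-sv)\,ds$, with $F(s,y)=\int e^{iy\cdot\xi-i(t-s)(\Omega-1)}b\,d\xi$. Rescaling $\xi$ by $\sqrt t$, we find
\[
|F|+t|\pa_sF|\lesssim t^{-\frac d2},\qquad|\na_yF|\lesssim t^{-\frac{d+1}2}\jb{y/\sqrt t}^{-d-1}.
\]
One integration by parts in $s$ gives $|W[b](v)|\lesssim t^{-d/2}$ for every $v$.
\end{proof}

The second lemma bounds the wake emitted, at times $s\lesssim L$, by a particle of speed $V$.

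\begin{lem}\label{lemwake}
Let $V,L\geq1$, $H=\sqrt t/V$ and $h=\min(L,H)$. Let $b\in C^N(\R\times\R^d)$ be supported in
\[
\{0\leq s\leq\min(2L,t),\ t^{-1/2}\leq r\leq2\delta\},
\]
and also in $\{s\leq3t/4\}$ if $d\geq2$. Assume that $|\pa_s^j\pa_\xi^\alpha b|\lesssim h^{-j}r^{-|\alpha|}$ for $j+|\alpha|\leq N$. Then, with $\mathcal V=\{V/4\leq|v|\leq4V\}$,
\[
\sup_{\mathcal V}|W[b]|\lesssim h\,t^{-\frac d2},\qquad\int_{\mathcal V}|W[b]|\,dv\lesssim t^{-\frac d2}V^d\big(1+\min(H,L/H)\big).
\]
\end{lem}

\begin{proof}
Let $v\in\mathcal V$, and use the variables $s'=s/h$ and $\eta=\sqrt t\,\xi$. On the support of $b$, the derivatives of $b$ are then bounded, and so are the derivatives of $\Phi$ of order at least two. Lemma~\ref{lemIBP} gives
\[
|W[b](v)|\lesssim h\,t^{-\frac d2}\iint_{\supp b}\jb{Z}^{-d-4}\,ds'd\eta,\qquad Z=\Big(h(\omega-\xi\cdot v),\ \frac{x-sv-(t-s)\na\omega}{\sqrt t}\Big).
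\]
We claim that $\iint_{\supp b}\jb{Z}^{-d-2}\,ds'd\eta\lesssim1$. If $h=L$, then $0\leq s'\leq2$ and $s\leq t/2$, and we integrate in $\eta$ as in the proof of \eqref{disp}. If $h=H$, consider the average of the Jacobian matrix of $Z$ over a segment joining two points of $\supp b$. It is close to a matrix of the form
\[
-\begin{pmatrix}0&w^T\\w&\kappa\na^2q\end{pmatrix},\qquad w=\frac vV,
\]
where $\kappa$ is an average of $1-s/t$. Thus $\kappa\in[\frac14,1]$ if $d\geq2$, and $\kappa\in[0,1]$ if $d=1$. The determinant has modulus $\kappa^{d-1}\det(\na^2q)\,(\na^2q)^{-1}w\cdot w\gtrsim1$. So $Z$ has a Lipschitz inverse on $\supp b$ when $\delta$ is small. This proves the claim, and with it the first estimate.

Let $\xi_0$ minimize $|x-t\na\omega|$ on $\{r\leq2\delta\}$. It does not depend on $v$. On the support of $b$,
\[
t|\xi-\xi_0|\lesssim|x-t\na\omega(\xi)|\lesssim\sqrt t\,|Z|+LV.
\]
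Hence $y(v)=\omega(\xi_0)-\xi_0\cdot v$ satisfies $|y(v)|\lesssim|Z|/h+V|\xi-\xi_0|\lesssim\ell\jb{Z}$, where $\ell=1/h+L/H^2$. With the claim, we deduce that
\[
|W[b](v)|\lesssim h\,t^{-\frac d2}\jb{y(v)/\ell}^{-2}.
\]
If $|\xi_0|\leq1/(8V)$, then $y\geq1/4$ on $\mathcal V$. Otherwise we integrate first in the direction of $\xi_0$. In both cases $\int_{\mathcal V}\jb{y/\ell}^{-2}dv\lesssim V^d\min(1,\ell)$. Finally, $h\min(1,\ell)\leq1+\min(H,L/H)$.
\end{proof}

The third lemma treats late emission. Fix a smooth function $\vartheta$ of $s/t$, equal to $1$ for $s\leq t/2$ and to $0$ for $s\geq3t/4$.

\begin{lem}\label{lemlate}
If $b$ is admissible and supported in $\{r_1\leq r\leq r_2\}$, then
\[
|U[(1-\vartheta)b,g]|\lesssim t^{\frac12-d}\int_{r_1t/2\leq|\zeta|\leq r_2t}|\widehat g(\zeta)|\,d\zeta.
\]
\end{lem}

\begin{proof}
With $\zeta=s\xi$ and $u=t/s$, the quantity to bound is
\[
t^{1-d}\int\widehat g(\zeta)\int_1^2e^{it\phi(u)}(1-\vartheta)\,b(u\zeta/t)\,u^{d-2}\,du\,d\zeta,\qquad\phi(u)=\frac{u\,x\cdot\zeta}{t^2}-\Big(1-\frac1u\Big)\Omega\Big(\frac{u\zeta}t\Big).
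\]
Here $\Im\phi\geq0$, $\phi''=2u^{-3}+O(\delta^2)$ and $\phi'''=O(1)$. By Lemma~\ref{lemvdC}, the inner integral is $O(t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propS}]
By Lemma~\ref{lemNR} ii) we may remove $b\chi(\sqrt t\xi)$, and assume that $r\geq t^{-1/2}$ on the support of $b$.

\emph{Proof of \eqref{S0}.} The part of $g$ in $\{|v|\leq1/(4\lambda)\}$ is covered by Lemma~\ref{lemNR} i). So we assume that $V=|v|\geq1/(4\lambda)$ on the support of $g$. Then $H=\sqrt t/V\leq4\lambda\sqrt t$. Set $\vartheta_1=\vartheta$ if $d\geq2$, and $\vartheta_1=1-\chi\big((t-s)/(\lambda\sqrt t)\big)$ if $d=1$. We apply the first bound in \eqref{disp} to $\chi(s/H)\vartheta_1b$. We apply Lemma~\ref{lemwake}, with $L=t$, to $(1-\chi(s/H))\vartheta_1b$ extended by zero outside $[0,t]$. This gives
\[
|W[\vartheta_1b](v)|\lesssim Ht^{-\frac d2}\lesssim\lambda t^{-\frac{d-1}2}.
\]
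It remains to bound $U[(1-\vartheta_1)b,g]$. If $d\geq2$, Lemma~\ref{lemlate} gives the bound $\lambda^{d/2}t^{-(d-1)/2}\|g\|_{L^2}$. If $d=1$, the time interval has length at most $2\lambda\sqrt t$, and the second bound in \eqref{disp} suffices.

\emph{Proof of \eqref{S1}.} As in \cite{HNR}, we integrate by parts in $s\in[1,t]$, using
\[
e^{-i(t-s)\Omega}=\frac1{i\Omega}\pa_se^{-i(t-s)\Omega},\qquad\pa_s\big[\widehat g(s\xi)\big]=-\frac1s\,\widehat{\na\cdot(vg)}(s\xi).
\]
All the resulting terms, and the integral over $[0,1]$, are estimated by \eqref{disp}.

\emph{Proof of \eqref{Sk}.} Let the norm on the right be $1$. Split $g$ into smooth dyadic pieces $g_V$, $V=1,2,4,\dots$, supported in $\{|v|\leq2V\}$, and in $\{|v|\geq V/2\}$ if $V\geq2$. Then $\|g_V\|_{C^{0,k}}\lesssim V^{-d-1}$ and $\|g_V\|_*\lesssim V^{-1}$. By Lemma~\ref{lemNR} i),
\[
|U[b\chi(8V\xi),g_V]|\lesssim t^{-\frac d2}V^{-1}.
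\]
We are left with $b_V=b\,(1-\chi(8V\xi))$, which is supported in $\{r\geq1/(8V)\}$ and vanishes for $V=1$.

Since $\|g_V(\cdot+z)-g_V\|_{L^2}\lesssim V^{-d/2-1}|z|^k$, we have $\int_{|\zeta|\asymp R}|\widehat g_V|\lesssim V^{-d/2-1}R^{d/2-k}$ for all $R>0$. Lemma~\ref{lemlate} involves $O(\log V)$ dyadic values of $R\leq t$, so that
\[
|U[(1-\vartheta)b_V,g_V]|\lesssim t^{-\frac{d-1}2-k}\,V^{-\frac d2-1}\log V.
\]

For the remaining term, write $1=\chi(s)+\sum_L\chi_L(s)$ on $\R_+$, with $L=2,4,\dots$ and $\chi_L=\chi(s/L)-\chi(2s/L)$. By \eqref{disp}, the piece $\chi(s)$ contributes $O(t^{-d/2}V^{-1})$. Let $\psi$ be a smooth probability density supported in the unit ball. Let $\psi_\eps$ be its rescaling at the scale $\eps=V/(4L)$, and set $g_{V,L}=g_V-\psi_\eps*g_V$. This function is supported in $\mathcal V$ and is $O((V/L)^kV^{-d-1})$. Moreover
\[
U[\vartheta\chi_Lb_V,g_V]=U\Big[\frac{\vartheta\chi_Lb_V}{1-\widehat\psi(\eps s\xi)},\,g_{V,L}\Big].
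\]
On the support of the amplitude, $|\eps s\xi|\geq1/64$, and so $|1-\widehat\psi(\eps s\xi)|\gtrsim1$. Hence Lemma~\ref{lemwake} applies, and
\[
\sum_L|U[\vartheta\chi_Lb_V,g_V]|\lesssim t^{-\frac d2}V^{k-1}\sum_LL^{-k}\big(1+\min(H,L/H)\big)\lesssim t^{-\frac d2}V^{k-1}(1+H^{1-2k}).
\]
As $H^{1-2k}\leq t^{1/2-k}$, summing all these bounds over $V$ gives \eqref{Sk}.
\end{proof}

\subsection{Acoustic part}

For a function of one variable, we write $\|h\|_{BV}=\|h\|_{L^\infty}+\|h'\|_{L^1}$.

\begin{prop}\label{propA}
Assume (H0), and let $n$ be as in Proposition~\ref{propnondeg}. Let $b$ be supported in $[0,2M]$, with $|b^{(j)}(r)|\lesssim r^{-j}$ for $r>0$ and $j\leq2$. Let $h$ be supported in a fixed bounded interval $I$, and set
\[
\mathcal I=\iint e^{ir(y-ct)}\frac{r^2}{r^2-P(c+i\eps,\theta)}\,b(r)h(c)\,dr\,dc.
\]
Then, for $0<k\leq1/n$, uniformly in $y\in\R$, $t\geq1$, $\theta$ and $0<\eps\leq1$,
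\[
|\mathcal I|\lesssim\min\big\{\|h\|_{L^1},\ t^{-1/n}\|h\|_{BV},\ t^{-k}\|h\|_{C^{0,k}}\big\}.
\]
\end{prop}

\begin{proof}
Write $p=p(c+i\eps,\theta)$. Since $\Im p<0$,
\begin{equation}\label{exact}
\frac{2ip}{r^2-p^2}=\int_\R e^{-irz}e^{-ip|z|}\,dz,\qquad\frac{-2ir}{r^2-p^2}=\int_\R e^{-irz}\operatorname{sgn}(z)\,e^{-ip|z|}\,dz.
\end{equation}
A dyadic decomposition shows that the Fourier transform of $rb(r)$ is integrable. By the second formula, the integral in $r$ is then bounded uniformly in $c$, and $|\mathcal I|\lesssim\|h\|_{L^1}$.

We prove the other two bounds together. Assume that $\|h\|_{C^{0,k}}=1$, or that $k=1/n$ and $\|h\|_{BV}=1$. Write
\[
\frac{r^2}{r^2-p^2}=1+\frac{p^2}{r^2-p^2}.
\]
By Lemma~\ref{lemvdC} with a linear phase, the first term contributes at most $C\int_0^{2M}(rt)^{-k}dr\lesssim t^{-k}$.

For the second term, we cover $I$ by consecutive intervals $J=[c_J,c_J+s_0\ell]$ with $c_J\in I$. Here $\lambda$, $\ell$ and $\varpi$ are given by \eqref{scales} at $z=c_J+i\eps$. There are finitely many intervals, because $\eps>0$. On $J$ we set $c=c_J+\ell s$ and $T=t\lambda\ell$. Since $\ell\lesssim1$, the norm of $h$ as a function of $s$ is still $O(1)$. We split $b=b\chi(4r/\lambda)+b_J$.

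For $r\leq\lambda/2$, the function $p^2/(r^2-p^2)=\varpi^2/(r^2\lambda^{-2}-\varpi^2)$ is bounded in $C^1([0,s_0])$. So the first piece contributes at most $C\int_0^\lambda\ell\,(rt\ell)^{-k}dr\lesssim\lambda\ell\,T^{-k}$.

For the second piece, we have $\|\widehat b_J\|_{L^1}\lesssim\log(2+1/\lambda)\lesssim\lambda^{-1/4}$. By \eqref{exact}, it contributes
\[
\frac{\lambda\ell}{2i}\int_\R\widehat b_J(z)\int_0^{s_0}e^{-iT\varpi(s)|s-Y|}\,\varpi(s)\,h(c_J+\ell s)\,ds\,dz,\qquad Y=\frac{y+z-c_Jt}{t\ell}.
\]
If $s_0$ is small enough, Proposition~\ref{propnondeg} leaves two possibilities on $[0,s_0]$. Either $-\Im\varpi\gtrsim1$, and the inner integral is $O(\min(1,1/T))$. Or $\sum_{j=1}^n|\phi_Y^{(j)}|\gtrsim1$, and we apply Lemma~\ref{lemvdC} on each side of $Y$, with the parameter $T\jb{Y}$. In both cases the inner integral is $O(T^{-k})$.

Finally we use $k\leq1/2$, $\lambda^2\lesssim\ell\leq\lambda\lesssim1$ and Lemma~\ref{lemherg} ii) to get
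\[
\sum_J\lambda^{-\frac14}\lambda\ell\,T^{-k}\lesssim t^{-k}\sum_J\lambda^{-\frac14}(\lambda\ell)^{\frac12}\lesssim t^{-k}\sum_J\ell\lambda^{-\frac34}\lesssim t^{-k}\int_{\bigcup J}|p|^{-\frac34}\,dc\lesssim t^{-k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We use the decomposition \eqref{decomp}. The source satisfies
\[
\|S(s)\|_{L^1}\leq\|f_0\|_{L^1_{x,v}},\qquad\|S(s)\|_{L^\infty}\leq s^{-d}\|f_0\|_{L^1_xL^\infty_v}.
\]
Since $G^R\in L^1_{t,x}$, the $L^1$ bound in i) follows. By \eqref{GR},
\[
\|G^R*_{t,x}S(t)\|_{L^\infty}\lesssim\int_0^{t/2}t^{-d-3}\|S(s)\|_{L^1}\,ds+\|G^R\|_{L^1_{t,x}}\sup_{s\geq t/2}\|S(s)\|_{L^\infty}\lesssim t^{-d}\|f_0\|_{X^0}.
\]
This proves i), and iv) is proved in the same way.

Next, making the dependence of $U$ on $x$ explicit, we have
\begin{equation}\label{rhoS}
\rho^S_+(t,x)=(2\pi)^{-d}\int U_{x-y}\big[-ia\chi(\cdot/\delta),f_0(y,\cdot)\big]\,dy,\qquad\rho^S_-[f_0]=\overline{\rho^S_+[\bar f_0]}.
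\end{equation}
For $t\leq\delta^{-2}$, this is $O(\|f_0\|_{L^1})$. For $t\geq\delta^{-2}$, ii) follows from Proposition~\ref{propS} with $\lambda=\delta$.

We turn to iii). The map $f_0\mapsto\rho^A(t)$ is continuous from $L^1_{x,v}$ to $\mathcal S'$. A datum in $X^0$, $X^1$ or $Y^k$ is the $L^1$ limit of test functions of comparable norm. So we may assume that $f_0\in C_c^\infty$. For $g=f_0(y,\cdot)$, let $g_\theta$ be its marginal in the direction $\theta$, and set
\[
h_y(c,\theta)=\int_0^\infty e^{iRc}\,\widehat g(R\theta)\,dR=i\int_\R\frac{g_\theta(u)}{c-u+i0}\,du.
\]
Then $r\widetilde S(rc,\xi)=\int e^{-iy\cdot\xi}h_y(c,\theta)\,dy$. By \eqref{resolvent} and the sentence following it, dominated convergence gives
\[
\rho^A(t,x)=\lim_{\eps\to0}\frac1{(2\pi)^{d+1}}\int_{\R^d}\int_{\Sp}\iint e^{ir((x-y)\cdot\theta-ct)}\frac{r^2\,\Gamma\,h_y(c,\theta)}{r^2-P(c+i\eps,\theta)}\,r^{d-1}dr\,dc\,d\theta\,dy.
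\]
By \eqref{Gamma}, $\Gamma$ is a sum of two products of a cut-off in $r$ and a cut-off in $c$. Hence Proposition~\ref{propA} applies. By Plancherel's formula, for $j=0,1$,
\[
\int_{\Sp}\|h_y(\cdot,\theta)\|_{H^j}^2\,d\theta\lesssim\int\jb{\zeta}^{2j}|\zeta|^{1-d}|\widehat g(\zeta)|^2\,d\zeta\lesssim\|g\|_{L^1}^2+\|g\|_{H^j}^2.
\]
This gives the bounds in $X^0$ and $X^1$. The Hilbert transform maps $L^1\cap C^{0,k}$ to $C^{0,k}$, so that
\[
\|h_y(\cdot,\theta)\|_{C^{0,k}}\lesssim\|g_\theta\|_{L^1}+\|g_\theta\|_{C^{0,k}}\lesssim\|\jb{v}^{d+1}g\|_{C^{0,k}}.
\]
This gives the bound in $Y^k$.\qed

\section{Proof of Theorem~\ref{thm3}}

By Theorem~\ref{thm2}, $\rho^R+\rho^A=O(t^{-d}\|f_0\|_{X^0})$, which is negligible throughout. The same theorem gives the upper bounds in i), ii) and iii).

\subsection{Schwartz data}

Let $m_0=\iint f_0\neq0$. For $r\leq\delta$, two integrations by parts in $s$ give
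\[
\widehat\rho^S_+(t,\xi)=-ia\int_0^te^{-i(t-s)\Omega}\widehat f_0(\xi,s\xi)\,ds=\frac a\Omega e^{-it\Omega}\widehat f_0(\xi,0)+O\big(r+\jb{tr}^{-1}\big).
\]
Hence $(\widehat\rho^S_++\widehat\rho^S_-)(t,\eta/\sqrt t)=m_0\cos(t+q(\eta))+o(1)$, locally uniformly in $\eta\neq0$. Choose $\beta\in C_c^\infty(\R^d\setminus\{0\})$ with $\int e^{iq}\beta=0$ and $\int e^{-iq}\beta=1$. The Fourier transform of $\beta(\sqrt t\,\cdot)$ has an $L^1$ norm independent of $t$. Testing against it gives $\|\rho^S_+(t)+\rho^S_-(t)\|_{L^\infty}\gtrsim t^{-d/2}$, which proves i).

\subsection{The logarithm in $X^1$}

From now on we use data
\[
f_0=\varphi(x)g(v),\qquad\widehat\varphi(\xi)=\beta(\xi/\lambda),
\]
where $\beta\in C_c^\infty$ is supported in a small ball centred at $e_1$, and $\beta(e_1)=1$. Thus $\|\varphi\|_{L^1}$ does not depend on $\lambda$. We always take $\lambda=\lambda(t)\to0$ with $T=t\lambda^2\to\infty$. By \eqref{Omega}, the function $q_\lambda(\eta)=\lambda^{-2}(\omega(\lambda\eta)-1)$ tends to $q$ in $C^N(\{\frac12\leq|\eta|\leq2\})$.

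We use the stationary phase theorem in the following form \cite[Theorem 7.7.5]{Hor}. Let $l\leq d+1$. Let $\phi$ be real, and close in $C^{3d+4}$, on a fixed ball of $\R^l$, to a fixed non-degenerate quadratic polynomial whose critical point is the centre of the ball. Let $z_*$ be the critical point of $\phi$. For $F$ supported in a smaller concentric ball,
\begin{equation}\label{statphase}
\int e^{iT\phi}F=T^{-\frac l2}\Big(\det\big(\na^2\phi(z_*)/2\pi i\big)^{-\frac12}e^{iT\phi(z_*)}F(z_*)+O\big(T^{-1}\|F\|_{C^{2d+2}}\big)\Big).
\end{equation}

To prove ii), take $\lambda=t^{-1/(2+\sigma/2)}$, so that $T=\lambda^{-\sigma/2}$, and $L=T^{1/(2d+3)}$. Set
\[
g(v)=\lambda^dg_0(\lambda v),\qquad\widehat g_0(\zeta)=e^{-i\zeta_1}\frac{\chi(\zeta_1/L)}{1+i\zeta_1}\,\chi(\zeta'),\qquad\zeta=(\zeta_1,\zeta').
\]
The function $g_0(w)$ is the product of a Schwartz function of $w'$ and of $e^{1-w_1}1_{w_1>1}$ mollified at the scale $1/L$. So $|g_0|+\jb{w}|\na g_0|$ is $O(1)$ in $L^1$ and $O(L)$ in $L^\infty$. Since $\lambda^dL\leq1$, we get $\|f_0\|_{X^1}\lesssim1$. At the point $x=t\lambda\na q_\lambda(e_1)$,
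\begin{gather*}
\rho^S_+(t,x)=\frac{\lambda^de^{-it}}{(2\pi)^d}\int e^{iT(\na q_\lambda(e_1)\cdot\eta-q_\lambda(\eta))}F(\eta)\,d\eta,\\
F(\eta)=-ia(\lambda\eta)\beta(\eta)\int_0^{4L}e^{(t-s)\Im\Omega(\lambda\eta)}e^{is\omega(\lambda\eta)}\widehat g_0(s\eta)\,ds.
\end{gather*}
By \eqref{Omega}, $t\Im\Omega(\lambda\,\cdot)=O(\lambda^{\sigma/2})$ in $C^N$. Therefore $\|F\|_{C^j}\lesssim L^{j+1}$ for $j\leq N$. Since $L\lambda^2\to0$, we also have
\[
F(e_1)=-\frac i2\int_0^\infty\frac{\chi(s/L)}{1+is}(1+o(1))\,ds=-\Big(\frac12+o(1)\Big)\log L.
\]
By \eqref{statphase}, $|\rho^S_+(t,x)|\gtrsim\lambda^dT^{-d/2}\log L\gtrsim t^{-d/2}\log t$. By \eqref{rhoS}, the conjugate of $\rho^S_-(t,x)$ is an integral with the same phase, and with an amplitude which obeys the same bounds and is supported near $-e_1$. The phase is not stationary there, so $|\rho^S_-(t,x)|\lesssim\lambda^dT^{-d-1}L^{d+2}\lesssim t^{-d/2}$. This proves ii).

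\subsection{The wake}

\begin{lem}\label{lemlower}
Assume that $t^{-1/4}\leq\lambda\to0$, and that $|\Im\Omega|\lesssim t^{-2}$ for $r\leq2\lambda$. Then, for large $t$,
\[
\cN_{X^0}(t)\gtrsim\lambda\,t^{-\frac{d-1}2},\qquad\cN_{Y^k}(t)\gtrsim\lambda^{d+2}\,t^{-\frac{d-1}2-k}.
\]
\end{lem}

\begin{proof}
Let $b=-ia\widehat\varphi$, $x=t\lambda(e_1+\na q(e_1))$ and $|v-e_1/\lambda|\leq2$. With $\xi=\lambda\eta$ and $s=Ts'$,
\begin{gather*}
W[b](v)=e^{-it}\lambda^dT\int_0^{\lambda^{-2}}\!\!\int e^{iT\phi}\,e^{(t-Ts')\Im\Omega(\lambda\eta)}\,b(\lambda\eta)\,d\eta\,ds',\\
\phi=(e_1+\na q(e_1))\cdot\eta+s'(1-\lambda v\cdot\eta)-(1-\lambda^2s')q_\lambda(\eta).
\end{gather*}
Interpolating between the hypothesis and \eqref{Omega}, we get $\Im\Omega(\lambda\,\cdot)=O(t^{-3/2})$ in $C^{N/4}$. So the amplitude tends to $-i\beta(\eta)/2$ in $C^{N/4}$.

If $\supp\beta$ is small enough and $t$ is large, then $|\na_\eta\phi|\gtrsim1+s'$ for $|s'-1|\geq1/4$. After a smooth cut-off, this region contributes $O(T^{-d-1})$ to the double integral. For bounded $s'$, the phase tends to a quadratic polynomial with the critical point $(s',\eta)=(1,e_1)$. This point is non-degenerate, by the determinant computed in the proof of Lemma~\ref{lemwake}. Hence \eqref{statphase} gives, uniformly in $v$,
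\[
W[b](v)=(C_*+o(1))\,\lambda\,t^{-\frac{d-1}2}\,e^{-it+iT\phi_*(v)},\qquad C_*\neq0.
\]
Here $\phi_*(v)$ is the critical value. It is real, and $|\na\phi_*|\lesssim\lambda$.

Take $g(v)=\chi(v-e_1/\lambda)e^{-iT\phi_*(v)}$. Then $\|f_0\|_{X^0}\lesssim1$, $\|f_0\|_{Y^k}\lesssim\lambda^{-d-1}t^k$ and $|\rho^S_+(t,x)|\gtrsim\lambda t^{-(d-1)/2}$. By \eqref{rhoS} and Lemma~\ref{lemNR} i), $\rho^S_-(t,x)=O(t^{-d/2})$, which is negligible.
\end{proof}

If $\mu$ is a Schwartz function, \eqref{Omega} shows that $\Im\Omega$ vanishes to infinite order at $0$. Lemma~\ref{lemlower} then applies with $\lambda=t^{-\gamma}$ for every small $\gamma>0$, which proves iii).

For the Maxwellian, \eqref{Omega} gives $e^{-1/r^2}\lesssim|\Im\Omega|\lesssim e^{-1/(4r^2)}$. The lower bound in iv) is Lemma~\ref{lemlower} with $\lambda=(32\log t)^{-1/2}$. For the upper bound, take $\lambda=2(\log t)^{-1/2}$, and split the amplitude in \eqref{rhoS} by means of $\chi(\xi/\lambda)$. The part $r\leq2\lambda$ is bounded by \eqref{S0}. On the part $r\geq\lambda$ we have $-\Im\Omega\geq c_1t^{-1/4}$ with $c_1>0$. It therefore contributes at most
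\[
C\|g\|_*\int_0^te^{-c_1(t-s)t^{-1/4}}\jb{s}^{-\frac d2}\,ds\lesssim t^{\frac14-\frac d2}\|g\|_*.
\]
This proves iv).\qed

\section{Proof of Theorem~\ref{thm4}}

We modify $\mu_0$ in a thin layer around $\{v_1=0\}$, so as to create a wave which is almost undamped and almost without transverse dispersion. The fact that a small and concentrated bump can change the Penrose function at order one was used, for $d=1$, by Lin and Zeng \cite{LZ}. We write $v=(v_1,v')$ and $\xi=(\xi_1,\xi')=\xi_1(1,\eta)$, with $\eta\in\R^{d-1}$. If $d=1$, the variable $\eta$ is absent.

\subsection{Construction of the equilibrium}

\begin{prop}\label{propconstr}
Let $m\geq2$ be an integer. In each of the cases a) and b) below, there is a positive $\mu$ satisfying \eqref{mu} and (H0), with $\widehat\mu-\widehat\mu_0\in C_c^\infty(\R^d\setminus\{0\})$, which has the following properties. For real $\tau$, we have $K(\tau,\xi)\notin[0,\infty)$ unless $\tau=0$ and $\xi'=0$. Near $(c,\eta)=0$,
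\begin{equation}\label{jet}
K(c,(1,\eta))=\Theta(c)+O(|(c,\eta)|^{2m}),
\end{equation}
where $\Theta$ is a real polynomial with $\Theta'(0)>0$, and
\[
\text{a) }\ \Theta(0)=0,\qquad\qquad\text{b) }\ \Theta(0)>0\ \text{ and }\ 3\Theta'(0)^2=2\Theta(0)\Theta''(0).
\]
In case a), (H1) holds.
\end{prop}

\begin{proof}
Let $K_0$ be the symbol of $\mu_0$, and $\kappa=-K_0(0,e_1)>0$. Since $\Im P=\pi m'_\theta$ and the marginals of $\mu_0$ are power laws, there are $c_0,l>0$ such that
\begin{equation}\label{margin}
\dist\big(K_0(c,(1,\eta)),[0,\infty)\big)\geq c_0\jb{c}^{-l},\qquad c\in\R,\quad|\eta|\leq1.
\end{equation}

\emph{Step 1: a model.} Let $w_0$ be a positive multiple of a Gaussian centred at $1$, and set
\[
w(u,\eta)=\chi(\eta)(u^{2m}+|\eta|^{2m})w_0(u),\qquad F_0(s,\eta)=\int_\R\frac{w(u,\eta)}{u-s-i0}\,du=i\int_0^\infty e^{ist}\widehat w(t,\eta)\,dt.
\]
Let $\Psi_0=F_0-\kappa$ and $M_j=\int u^{2m-j}w_0\,du$. The Taylor polynomial of degree $2m-1$ of $\Psi_0$ at the origin is real and independent of $\eta$. It begins with $M_1-\kappa+M_2s+M_3s^2$. We take the Gaussian so narrow that $M_1,M_2,M_3>0$ and $4M_1M_3>3M_2^2$. We can then choose its mass so that $M_1=\kappa$ in case a), and $3M_2^2=4(M_1-\kappa)M_3$ in case b). The Taylor polynomial then has the properties required of $\Theta$.

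Fix $s_1$ such that $|F_0|\leq2^{-l-1}c_0$ for real $|s|\geq s_1$, and let $\mathcal B=\{|s|\leq s_1,\ |\eta|\leq2\}$. We have $\Im\Psi_0=\pi w$, and $\Psi_0=-\kappa$ where $\chi(\eta)=0$. Therefore
\begin{equation}\label{model}
\dist(\Psi_0,[0,\infty))\gtrsim|(s,\eta)|^{2m}\quad\text{on }\mathcal B.
\end{equation}

\emph{Step 2: approximation.} Let $\mathcal D$ be the space of functions $\int_0^\infty e^{ist}\phi(t,\eta)\,dt$ with $\phi\in C_c^\infty((0,\infty)\times\{|\eta|<2\})$. Inserting $\chi(t/L)(1-\chi(Lt))$ in the formula for $F_0$ gives $F_L\in\mathcal D$. As $L\to\infty$, $F_L\to F_0$ uniformly with all derivatives. No non-trivial linear combination of derivatives at the origin annihilates $\mathcal D$. So every complex jet of order $2m-1$ is attained by exactly one element of some fixed finite-dimensional subspace of $\mathcal D$. For $\eps>0$, we correct $F_L$ by an element of this subspace, and obtain $F\in\mathcal D$ such that
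\[
\Psi(s,\eta)=K_0(\eps s,(1,\eps\eta))+F(s,\eta)
\]
has the same jet of order $2m-1$ at the origin as $\Psi_0$. As $L\to\infty$ and $\eps\to0$, the correction tends to zero, $F\to F_0$ uniformly, and $\Psi\to\Psi_0$ in $C^{2m}(\mathcal B)$.

We fix $L$ large, and then take $\eps$ small. Note that $F$ stays in a bounded subset of a finite-dimensional space as $\eps\to0$. By \eqref{model} and Taylor's formula, $\Psi\notin[0,\infty)$ on $\mathcal B\setminus\{0\}$, and $\Im\Psi\geq0$ near $0$. For $s_1\leq|s|\leq1/\eps$ we have $|F|<2^{-l}c_0$. For $|s|\geq1/\eps$ we have $|F|\leq C_L|s|^{-l}<c_0\jb{\eps s}^{-l}$. By \eqref{margin}, $\Psi\notin[0,\infty)$ in these regions too. Finally, $F=0$ for $|\eta|\geq2$.

\emph{Step 3: the equilibrium.} Let $\phi$ be the function which defines $F$. Define a real Schwartz function $g$ by $\widehat g(t,t\eta)=-\phi(t,\eta)/t$ for $t>0$, and $\widehat g(-\zeta)=\overline{\widehat g(\zeta)}$. Then $\widehat g\in C_c^\infty(\{\zeta_1\neq0\})$. Set
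\[
\mu(v)=\mu_0(v)+\eps\,g(v_1/\eps,v').
\]
For small $\eps$, $\mu$ is positive, and it satisfies \eqref{mu}. A change of variables gives $K(\eps s,(1,\eps\eta))=\Psi(s,\eta)$, while $K=K_0$ for $\xi_1=0$. By homogeneity and symmetry, this gives the assertion for real $\tau$. It also gives \eqref{jet}, since the conditions on $\Theta$ are invariant under dilations of $c$.

If $\xi'\neq0$, the argument of Penrose shows that $K(\cdot,\xi)$ omits $(0,\infty)$ on the upper half-plane. If $\xi=e_1$, we have $\pa_\tau K(0,e_1)>0$, and $\Im K\geq0$ on the real axis near $0$. Hence $\Im K>0$ on a small upper half-disc centred at $0$. The same argument then applies to the contour which passes above this half-disc. So (H0) holds. In case a), $K(0,e_1)=0$, and (H1) holds as well.
\end{proof}

\subsection{The slow wave}

Let $r_0=\sqrt{\Theta(0)}$. Since $\widehat\mu_0$ is radial and decays exponentially, $K(c,(1,\eta))$ extends holomorphically in $c$ near $0$, smoothly in $\eta$. Thus \eqref{jet} holds for complex $c$. For $(\xi_1,\eta)$ near $(r_0,0)$, with $\xi_1>0$, the equation $K(c,(1,\eta))=\xi_1^2$ has a unique small solution $c=C(\xi)$. By (H0), $\Im C\leq0$. By \eqref{jet},
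\begin{equation}\label{slow}
\xi_1C(\xi)=\phi(\xi_1)+O\Big(\xi_1\big(|\xi_1^2-r_0^2|+|\eta|\big)^{2m}\Big),\qquad\phi(\xi_1)=\xi_1\Theta^{-1}(\xi_1^2).
\end{equation}
The function $\phi$ is real and smooth. In both cases,
\[
\phi''(r_0)=2r_0\,\frac{3\Theta'(0)^2-2\Theta(0)\Theta''(0)}{\Theta'(0)^3}=0.
\]

For the Gaussian datum, the change of variables $\tau=\xi_1c$ gives
\[
\widehat\rho^A(t,\xi)=\frac{\xi_1^2}{2\pi}\int_\R e^{-it\xi_1c}\frac{\Gamma(\xi_1c,\xi)\,h(c,\xi)}{\xi_1^2-K(c+i0,(1,\eta))}\,dc,\qquad h(c,\xi)=\int_0^\infty e^{iRc}\widehat f_0(\xi,R(1,\eta))\,dR.
\]
Here $h$ is entire in $c$, $h(0,\xi)\gtrsim1$, and $\Gamma=1$ near $c=0$. The denominator is bounded below on the support of $\Gamma$ outside any fixed neighbourhood of $c=0$, once $(\xi_1,\eta)$ is close to $(r_0,0)$. So the fraction is the sum of $-(h/\pa_cK)(C)\,(c-C+i0)^{-1}$ and of a function which is uniformly bounded in $BV(\R)$. Consequently there is $z_0\neq0$ such that, as $(\xi_1,\eta)\to(r_0,0)$ and $t\xi_1\to\infty$,
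\[
\widehat\rho^A(t,\xi)=\xi_1^2\big(z_0\,e^{-it\xi_1C(\xi)}+o(1)\big).
\]
Consider the sets
\begin{align*}
\text{a)}\quad&\mathcal R=\{|\xi_1-\lambda|\leq t^{-1/2},\ |\xi'|\leq\lambda^3\},\qquad\lambda=t^{-1/(4m)},\\
\text{b)}\quad&\mathcal R=\{|\xi_1-r_0|\leq t^{-1/3-1/m},\ |\xi'|\leq t^{-1/m}\}.
\end{align*}
By \eqref{slow} and $\phi''(r_0)=0$, we have $t\xi_1C(\xi)=\Lambda_t(\xi)+o(1)$ on $\mathcal R$, where $\Lambda_t$ is a real affine function. Let $\beta\geq0$ be a bump function adapted to $\mathcal R$. The Fourier transform of $e^{i\Lambda_t}\beta$ is bounded in $L^1$, and so
\[
\|\rho^A(t)\|_{L^\infty}\gtrsim\Big|\int\widehat\rho^A(t,\xi)\,e^{i\Lambda_t}\beta\,d\xi\Big|\gtrsim\int\xi_1^2\beta\,d\xi\gtrsim
\begin{cases}
t^{-\frac12-\frac{3d-1}{4m}}&\text{in case a)},\\
t^{-\frac13-\frac dm}&\text{in case b)}.
\end{cases}
\]
By Theorem~\ref{thm2}, $\rho-\rho^A=O(t^{-d/2})$. For large $m$ this is negligible, since $d\geq2$ in case a). The theorem follows.\qed

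\section{Appendix: oscillatory integrals and growing modes}

The first lemma is the integration by parts of \cite{FRT}, in the complex form used in \cite{HNR}.

\begin{lem}\label{lemIBP}
Let $b\in C_c^l(\R^j)$ have bounded derivatives up to order $l$. Assume that, on $\supp b$, we have $\Im\Phi\geq0$ and $|\pa^\alpha\Phi|\lesssim1$ for $2\leq|\alpha|\leq l+1$. Then
\[
\Big|\int e^{i\Phi}b\Big|\lesssim\int_{\supp b}\jb{\na\Re\Phi}^{-l}.
\]
\end{lem}

\begin{proof}
The operator $(1+|\na\Phi|^2)^{-1}(1-i\,\overline{\na\Phi}\cdot\na)$ leaves $e^{i\Phi}$ invariant. Its coefficients and their derivatives up to order $l$ are $O(\jb{\na\Phi}^{-1})$. We apply its transpose $l$ times to $b$.
\end{proof}

The second is van der Corput's lemma, for complex phases and H\"older amplitudes.

\begin{lem}\label{lemvdC}
Let $n\in\{2,3\}$ and $0<k\leq1/n$. Assume that, on an interval $J$ of bounded length,
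\[
\Im\phi\geq0,\qquad\sum_{j=2}^{n+1}|\phi^{(j)}|\lesssim1\lesssim\sum_{j=1}^n|\phi^{(j)}|.
\]
Then, for $T>0$, $\big|\int_Je^{iT\phi}h\big|\lesssim\min\{T^{-1/n}\|h\|_{BV},\,T^{-k}\|h\|_{C^{0,k}}\}$.
\end{lem}

\begin{proof}
We may take $T\geq1$. After dividing $J$ into boundedly many intervals, we may assume that there are $j\leq n$ and a complex number $z$ of modulus one such that $u_1=\Re(z\phi')$ and $u_2=\Im(z\phi')$ both satisfy $u_i^{(j-1)}\gtrsim1$. Let $J'$ be a subinterval on which $|\phi'|\geq\kappa$, where $\kappa\asymp1$ if $j=1$. Then
\[
\int_{J'}\frac{|\phi''|}{|\phi'|^2}\lesssim\sum_{i=1,2}\int_{J'}\frac{|u_i'|}{\kappa^2+u_i^2}\lesssim\frac1\kappa.
\]
This is clear if $j=1$. If $j\geq2$, it holds because $u_i'$ changes sign at most once. An integration by parts now bounds the integral over $J'$ by $C(T\kappa)^{-1}\|h\|_{BV(J')}$. Mollifying $h$ at the scale $(T\kappa)^{-1}$, we also obtain the bound
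\[
C\big((T\kappa)^{-1}+|J'|(T\kappa)^{-k}\big)\|h\|_{C^{0,k}}.
\]
This settles the case $j=1$. If $j\geq2$, the set $\{|u_1|\leq\kappa\}$ has measure $O(\kappa^{1/(n-1)})$ for $\kappa\lesssim1$. We discard it for $\kappa=T^{1/n-1}$, at the cost $T^{-1/n}\|h\|_{L^\infty}$. We cut the rest into $\{|u_1|\geq1\}$ and the dyadic sets $\{|u_1|\asymp\kappa\}$. Each of these is a union of boundedly many intervals, and summing the bounds above gives the lemma.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm1}]
Assume that (H0) fails. Among the zeroes $(\tau_0,\xi_0)$ of $D$ with $\Im\tau_0>0$, choose one whose multiplicity $j$ in $\tau$ is minimal. By Rouch\'e's theorem, for $\xi$ near $\xi_0$ there is a single zero $\tau(\xi)$ near $\tau_0$, again of multiplicity $j$. It is a simple zero of $\pa_\tau^{j-1}D$, and hence is smooth in $\xi$. Choose $f_0\in C_c^\infty$ with $\widetilde S(\tau_0,\xi_0)\neq0$, and let $\gamma=\frac13\Im\tau_0$.

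Suppose that $\|\rho(t)\|_{L^\infty}\lesssim e^{\gamma t}$. Let $\beta\in C_c^\infty$ be supported near $\xi_0$, where $\Im\tau(\xi)\geq2\gamma$. We multiply \eqref{volterra} by $e^{it\tau(\xi)}\beta(\xi)$, and integrate in $\xi$ and then in $t$. The time integrals converge absolutely, because the Fourier transforms of $e^{it\tau(\xi)}\beta$ and of $u\widehat\mu(u\xi)e^{it\tau(\xi)}\beta$ are $O(\jb{t}^{d+1}e^{-2\gamma t})$ in $L^1$, uniformly in $u>0$. Since $K(\tau(\xi),\xi)=1$, the two terms containing $\rho$ cancel. Hence $\int\widetilde S(\tau(\xi),\xi)\beta\,d\xi=0$ for all such $\beta$, which contradicts the choice of $f_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot. Linearized wave-damping structure of Vlasov-Poisson in $\R^3$. \emph{SIAM J. Math. Anal.}, 54:4379--4406, 2022.

\bibitem{BK} D. M. Burns and S. G. Krantz. Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary. \emph{J. Amer. Math. Soc.}, 7:661--676, 1994.

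\bibitem{FRT} L. G. Farah, F. Rousset and N. Tzvetkov. Oscillatory integral estimates and global well-posedness for the 2D Boussinesq equation. \emph{Bull. Braz. Math. Soc.}, 43:655--679, 2012.

\bibitem{GS1} R. Glassey and J. Schaeffer. Time decay for solutions to the linearized Vlasov equation. \emph{Transport Theory Statist. Phys.}, 23:411--453, 1994.

\bibitem{GS2} R. Glassey and J. Schaeffer. On time decay rates in Landau damping. \emph{Comm. Partial Differential Equations}, 20:647--676, 1995.

\bibitem{HNR} D. Han-Kwan, T. T. Nguyen and F. Rousset. On the linearized Vlasov-Poisson system on the whole space around stable homogeneous equilibria. \emph{Comm. Math. Phys.}, 387:1405--1440, 2021.

\bibitem{Hor} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{HNX} L. Huang, Q.-H. Nguyen and Y. Xu. Sharp estimates for screened Vlasov-Poisson system around Penrose-stable equilibria in $\R^d$, $d\geq3$. arXiv:2205.10261.

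\bibitem{IN} A. D. Ionescu and Q.-H. Nguyen. Nonlinear Landau damping for the unconfined Vlasov-Poisson system in 2D. arXiv:2609.28251.

\bibitem{IPWW1} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer. On the stability of homogeneous equilibria in the Vlasov-Poisson system on $\R^3$. arXiv:2305.11166.

\bibitem{IPWW2} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer. Nonlinear Landau damping for the Vlasov-Poisson system in $\R^3$: the Poisson equilibrium. \emph{Ann. PDE}, 10, Paper No. 2, 2024.

\bibitem{LNX} H. Li, Q.-H. Nguyen and Z. Xue. Pointwise wave-damping for linearized Vlasov-Poisson: compactly supported radial equilibria and relativistic applications. arXiv:2610.26600.

\bibitem{LZ} Z. Lin and C. Zeng. Small BGK waves and nonlinear Landau damping. \emph{Comm. Math. Phys.}, 306:291--331, 2011.

\bibitem{MV} C. Mouhot and C. Villani. On Landau damping. \emph{Acta Math.}, 207:29--201, 2011.

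\bibitem{Ngu} T. T. Nguyen. Landau damping and survival threshold. arXiv:2305.08672.

\bibitem{Pen} O. Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. \emph{Phys. Fluids}, 3:258--265, 1960.

\bibitem{PB} D. Pines and D. Bohm. A collective description of electron interactions: II. Collective vs individual particle aspects of the interactions. \emph{Phys. Rev.}, 85:338--353, 1952.

\end{thebibliography}

\end{document}
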